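\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\Real}{\mathbb{R}}
\newcommand{\dist}{\mathop{\mathrm{dist}}\nolimits}
\newcommand{\Div}{\mathop{\mathrm{div}}\nolimits}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{Remark}{Remark}

\begin{document}

\title[Elementary proofs for the first Robin eigenvalue]
{Elementary proofs for the first Robin eigenvalue of shells and planar domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Freitas and Krej\v{c}i\v{r}\'{\i}k showed that every spherical shell has a
larger first Robin eigenvalue than the ball of equal volume when the boundary
parameter is large and negative, and that the disk is the maximiser among
planar domains of given area when the parameter is small and negative.
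We give short proofs of both theorems. The first is obtained by completing a
square, and the second from one test function and a count of the intersections
of a closed curve with circles. No asymptotic analysis is needed, and both
ranges of the parameter are explicit.
\end{abstract}

\maketitle

\section{Introduction}

The ball minimises the first Dirichlet eigenvalue of the Laplacian among domains
of given volume, as Rayleigh predicted and Faber and Krahn proved.
By the work of Bossel~\cite{Bossel} and Daners~\cite{Daners}, it also minimises
the first eigenvalue $\lambda_1^\alpha(\Omega)$ of the Robin problem
\begin{equation}\label{robin}
\left\{
\begin{aligned}
  -\Delta u &= \lambda u && \text{in } \Omega \,,\\
  \frac{\partial u}{\partial n}+\alpha u &= 0 && \text{on } \partial\Omega \,,
\end{aligned}
\right.
\end{equation}
when $\alpha>0$. Here $\Omega\subset\Real^d$ is a bounded domain with outward
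unit normal~$n$. For the other sign of~$\alpha$ the ball was long expected to be
a maximiser, an expectation which goes back to Bareket~\cite{Bareket}.

\begin{Conjecture}\label{Conj}
If $\alpha\leq 0$, then $\lambda_1^\alpha(\Omega)\leq\lambda_1^\alpha(B)$
whenever $\Omega$ is a smooth bounded domain and $B$ is a ball with $|B|=|\Omega|$.
\end{Conjecture}

Freitas and Krej\v{c}i\v{r}\'{\i}k~\cite[Thms.~1 and~2]{FK} found that this
fails for large~$|\alpha|$ and holds in the plane for small~$|\alpha|$.
Our aim is to give simple proofs of their two theorems, which we state with
explicit constants. We write $B_r:=\{|x|<r\}$ and
$A_{r_1,r_2}:=\{r_1<|x|<r_2\}$.

\begin{Theorem}[General domains]\label{Thm1}
Let $d\geq2$, $0<r_1<r_2$ and $|B_r|=|A_{r_1,r_2}|$. Then
\[
  \lambda_1^\alpha(A_{r_1,r_2})>\lambda_1^\alpha(B_r)
  \qquad\text{whenever}\qquad
  \alpha\leq-\frac{\pi^2\,r_2^2}{2(d-1)\,(r_2-\max\{r,r_1\})^3}\,.
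\]
In particular, Conjecture~\ref{Conj} is false in every dimension $d\geq2$.
\end{Theorem}

\begin{Theorem}[Planar domains]\label{Thm2}
Let $\Omega\subset\Real^2$ be a bounded Lipschitz domain of area $\pi r^2$. Then
\[
  \lambda_1^\alpha(\Omega)\leq\lambda_1^\alpha(B_r)
  \qquad\text{whenever}\qquad
  -\frac{1}{4r}\leq\alpha\leq0\,.
\]
\end{Theorem}

The proof of Theorem~\ref{Thm1} in~\cite{FK}, which is also the one outlined in
the recent survey~\cite{K}, expands a determinant of Bessel functions as
$\alpha\to-\infty$. The theorem follows as well from the two-term eigenvalue
asymptotics for general smooth domains~\cite{PP,KP}, obtained by bracketing and
reduction to one-dimensional operators. Closest to our argument is the paper of
Antunes, Freitas and Krej\v{c}i\v{r}\'{\i}k~\cite[Thms.~3 and~4]{AFK}. Our upper
bound for the ball and its test function are theirs, and they too bound the
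eigenvalue of the shell from below by completing a square. However, their affine
weight produces an error $2|\alpha|/(r_2-r_1)$, which is too large to give
Theorem~\ref{Thm1}. What we add is a weight for which the corresponding error
does not depend on~$\alpha$.

Theorem~\ref{Thm2} is proved in~\cite{FK}, for $C^2$ domains and with an
unspecified constant, in three stages. Parallel coordinates in the manner of
Payne and Weinberger~\cite{PW} lead to an annulus with Neumann and Robin
conditions, this annulus is compared with the disk, and the comparison is shown
to be uniform in the radii. The first stage depends on Sz.-Nagy's
estimate~\cite{Nagy} for the length of inner parallel curves.
Gavitone, Krej\v{c}i\v{r}\'{\i}k and Paoli~\cite{GKP} have removed the Bessel
functions from the last stage and treated convex domains in all dimensions.
Dai, Sun and Zhang~\cite{DSZ} have found, by a computer-assisted proof, the
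optimal range $|\alpha|\,r\leq4.11\ldots$ for planar Lipschitz domains.
Both papers pass through the auxiliary annuli or shells.

We instead transplant the eigenfunction of the disk itself by means of the
distance to the outer boundary. Such test functions were used for the problem
with fixed perimeter in~\cite{BFNT,Zhao}. At fixed area, the resulting gain and
loss both turn out to be proportional to the excess of perimeter, so the question
of uniformity never arises. Moreover, a crude bound for the area of a boundary
strip is then enough, and we prove it directly instead of using Sz.-Nagy's estimate.

Section~\ref{Sec.pre} contains the notation and one identity.
Theorem~\ref{Thm1} is proved in Section~\ref{Sec.shell}
and Theorem~\ref{Thm2} in Section~\ref{Sec.plane}.

\section{Preliminaries}\label{Sec.pre}

Domains are open, connected, bounded and Lipschitz, functions are real, and
$|\cdot|$ applied to a set is its Lebesgue measure. Since
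$\lambda_1^0(\Omega)=0$ for every~$\Omega$, we assume from now on that
\[
  \beta:=-\alpha>0\,.
\]
The first eigenvalue of~\eqref{robin} is given by
\begin{equation}\label{Rayleigh}
  \lambda_1^\alpha(\Omega)
  =\inf_{0\neq u\in W^{1,2}(\Omega)}\frac{Q[u]}{\int_\Omega u^2}\,,
  \qquad
  Q[u]:=\int_\Omega|\nabla u|^2-\beta\int_{\partial\Omega}u^2\,.
\end{equation}

Let $X$ be a Lipschitz vector field on~$\overline\Omega$ with $X\cdot n=\beta$
on~$\partial\Omega$. By the divergence theorem,
$\beta\int_{\partial\Omega}u^2=\int_\Omega(2u\,\nabla u\cdot X+u^2\Div X)$,
and therefore
\begin{equation}\label{square}
  Q[u]=\int_\Omega|\nabla u-uX|^2-\int_\Omega\big(|X|^2+\Div X\big)\,u^2\,.
\end{equation}
Dropping the square gives the classical bound of Barta type (cf.~\cite{Barta})
\begin{equation}\label{Barta}
  \lambda_1^\alpha(\Omega)\geq
  -\operatorname*{ess\,sup}_\Omega\big(|X|^2+\Div X\big)\,.
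\end{equation}
For a radial field $X=f(s)\,x/s$, where $s=|x|$, we have
\begin{equation}\label{radial}
  |X|^2+\Div X=f^2+f'+\frac{d-1}{s}\,f\,.
\end{equation}

\section{Bounds for balls and spherical shells}\label{Sec.shell}

\subsection*{An upper bound for the ball}
In~$B_r$ take $f\equiv\beta$ and $u=e^{\beta|x|}$, so that $\nabla u=uX$.
Although $X$ is singular at the origin, \eqref{square} remains valid:
removing~$B_\varepsilon$ creates a boundary term of order~$\varepsilon^{d-1}$,
and $d\geq2$. Thus
$Q[u]=-\int_{B_r}\big(\beta^2+(d-1)\beta/|x|\big)u^2$, and since $|x|<r$,
\begin{equation}\label{ball}
  \lambda_1^\alpha(B_r)<-\beta^2-\frac{d-1}{r}\,\beta\,.
\end{equation}

\subsection*{A lower bound for the shell}
Fix $a\in[r_1,r_2)$, and let $h:=r_2-a$ and $m:=(a+r_2)/2$ be the length and
the midpoint of $[a,r_2]$. In $A_{r_1,r_2}$ take
\[
  f(s):=\beta\sin\theta(s)\,,
  \qquad
  \theta(s):=
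  \begin{cases}
    -\pi/2 & \text{if } r_1\leq s\leq a\,,\\
    \pi(s-m)/h & \text{if } a\leq s\leq r_2\,.
  \end{cases}
\]
Then $f(r_1)=-\beta$ and $f(r_2)=\beta$, so $X\cdot n=\beta$ on both spheres.
Since $f\leq0$ for $s\leq m$, we have $f(s)/s\leq\beta/m$ throughout. Moreover,
\[
  f^2+f'
  =\beta^2+\frac{\theta'^2}{4}-\Big(\beta\cos\theta-\frac{\theta'}{2}\Big)^2
  \leq\beta^2+\frac{\pi^2}{4h^2}\,.
\]
Hence \eqref{Barta} and~\eqref{radial} yield
\begin{equation}\label{shell}
  \lambda_1^\alpha(A_{r_1,r_2})\geq
  -\beta^2-\frac{d-1}{m}\,\beta-\frac{\pi^2}{4h^2}\,.
\end{equation}

\subsection*{Proof of Theorem~\ref{Thm1}}
Equality of the volumes forces $r<r_2$, so we may choose $a:=\max\{r,r_1\}$.
Then $1/r-1/m\geq1/a-1/m\geq h/(2r_2^2)$, and subtracting~\eqref{ball}
from~\eqref{shell} gives
\[
  \lambda_1^\alpha(A_{r_1,r_2})-\lambda_1^\alpha(B_r)
  >\frac{(d-1)\,h}{2r_2^2}\,\beta-\frac{\pi^2}{4h^2}\,.
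\]
The right-hand side is non-negative for $\alpha$ in the stated range.
\hfill\qed

\section{A uniform upper bound in the plane}\label{Sec.plane}

By the scaling law
$\lambda_1^\alpha(r\Omega)=r^{-2}\lambda_1^{r\alpha}(\Omega)$,
it is enough to prove Theorem~\ref{Thm2} when $|\Omega|=\pi$.
The boundary of~$\Omega$ consists of finitely many rectifiable Jordan curves.
Let $\Gamma$ be the outer one, $L$~its length, $\Omega_0\supset\Omega$ the region
it encloses, and $\rho(x):=\dist(x,\Gamma)$.

We use three standard facts~\cite[Sec.~3.2]{Federer}. By the isoperimetric
inequality, $L\geq2\pi$. By the Brunn--Minkowski inequality,
$|\Omega_0+B_t|^{1/2}\geq|\Omega_0|^{1/2}+|B_t|^{1/2}$. By the area formula, if
$\Phi$ is a Lipschitz map from a rectangle to~$\Real^2$, then
$\int|\det D\Phi|=\int_{\Real^2}\#\Phi^{-1}(x)\,dx$.

\subsection*{From curves to strips}
We first compare a boundary strip in~$\Omega$ with the corresponding strip in the
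unit disk. The count of intersections in the proof is Poincar\'e's formula of
integral geometry, applied to circles as in Santal\'o's proof of the
isoperimetric inequality~\cite{Santalo}.

\begin{Proposition}\label{Prop.strip}
For $0<t<1$,
\[
  \big|\{x\in\Omega:\rho(x)<t\}\big|
  \leq\pi\big(1-(1-t)^2\big)+2(L-2\pi)\,t\,.
\]
\end{Proposition}

\begin{proof}
Let $T:=\{x\in\Real^2:\rho(x)<t\}$ and $x\in T$. Some point of~$\Gamma$ is at
distance less than~$t$ from~$x$. Some other point is at distance greater
than~$t$, for otherwise $\Omega$ would lie in a disk of area $\pi t^2<\pi$.
The closed curve~$\Gamma$ therefore meets the circle of radius~$t$ about~$x$ at
least twice. In other words, if $\gamma$ parametrises~$\Gamma$ by arc length and
$e_\varphi:=(\cos\varphi,\sin\varphi)$, the map
$\Phi(\tau,\varphi):=\gamma(\tau)+t\,e_\varphi$ on $[0,L)\times[0,2\pi)$ covers~$T$
at least twice. By the area formula,
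\[
  2\,|T|\leq\int_0^L\!\!\int_0^{2\pi}
  t\,|\gamma'(\tau)\cdot e_\varphi|\,d\varphi\,d\tau=4tL\,.
\]
The set $(\Omega_0+B_t)\setminus\Omega_0$ is contained in $T\setminus\Omega$.
Its area is at least $2\pi t+\pi t^2$, by the Brunn--Minkowski inequality and
$|\Omega_0|\geq\pi$. Hence $|T\cap\Omega|\leq2tL-2\pi t-\pi t^2$, which is the claim.
\end{proof}

\subsection*{The eigenfunction of the disk}
Write $\lambda_1^\alpha(B_1)=-k^2$, where $k>0$ by~\eqref{ball}.
The field $X=\beta x$ in~\eqref{Barta} gives, as in~\cite{AFK},
\begin{equation}\label{k}
  k^2\leq\beta^2+2\beta\,.
\end{equation}
The first eigenfunction of the disk is radial, so it is a multiple of $U(|x|)$, where
\[
  U(s):=\sum_{j=0}^\infty\frac{(ks/2)^{2j}}{(j!)^2}\,,
  \qquad
  U''+\frac{U'}{s}=k^2U\,,
  \qquad
  U'(1)=\beta\,U(1)\,.
\]
Set $G:=U'^2+k^2U^2$ and $b:=\beta\,U(1)^2=U(1)U'(1)$. Since $U(|x|)$ attains the
infimum in~\eqref{Rayleigh},
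\begin{equation}\label{energy}
  \int_{B_1}G(|x|)\,dx=2\pi b\,.
\end{equation}
The series has positive coefficients, so on $[0,1]$ we have $0<U\leq U(1)$ and
$0\leq U'(s)\leq s\,U'(1)$, and also $0\leq U''\leq k^2U$ by the differential
equation. As $G'=2U'(U''+k^2U)$, it follows that
\begin{equation}\label{G}
  0\leq G'(s)\leq4k^2b\,s\,,\qquad 0\leq s\leq1\,.
\end{equation}

\subsection*{Proof of Theorem~\ref{Thm2}}
Let $\sigma:=\max\{1-\rho,0\}$ and $u:=U(\sigma)$. Then $u$ is positive and
Lipschitz, $u=U(1)$ on~$\Gamma$, and $|\nabla\sigma|\leq1$. Consequently,
\begin{equation}\label{test}
  Q[u]+k^2\int_\Omega u^2\leq\int_\Omega G(\sigma)-Lb\,.
\end{equation}
Since $G'\geq0$, Fubini's theorem and Proposition~\ref{Prop.strip} with $t=1-s$ give
\begin{align*}
  \int_\Omega G(\sigma)
  &=\pi G(0)+\int_0^1G'(s)\,\big|\{x\in\Omega:\sigma(x)>s\}\big|\,ds\\
  &\leq\pi G(0)+\int_0^1G'(s)\,\pi(1-s^2)\,ds
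   +2(L-2\pi)\int_0^1G'(s)\,(1-s)\,ds\,.
\end{align*}
The first two terms add up to $\int_{B_1}G(|x|)\,dx$, which is $2\pi b$
by~\eqref{energy}. The last integral is at most $\frac23k^2b$ by~\eqref{G}.
Inserting this into~\eqref{test}, we arrive at
\[
  Q[u]+k^2\int_\Omega u^2\leq-(L-2\pi)\Big(1-\frac43\,k^2\Big)\,b\,.
\]
If $\beta\leq1/4$, then $k^2\leq9/16$ by~\eqref{k}, and the right-hand side is
non-positive. By~\eqref{Rayleigh},
$\lambda_1^\alpha(\Omega)\leq-k^2=\lambda_1^\alpha(B_1)$.
\hfill\qed

\begin{Remark}
The constant $1/4$ was chosen for simplicity. For $C^2$ domains, Sz.-Nagy's
estimate removes the factor~$2$ in front of $L-2\pi$ in
Proposition~\ref{Prop.strip}. Since $G=[s(k^2U^2-U'^2)]'$, the last integral above
equals $(k^2-\beta^2)U(1)^2-k^2$, and the same proof then works whenever
$k^2-\beta^2-\beta\leq k^2/U(1)^2$. This is exactly the condition, corresponding to
$\beta\leq1.66\ldots$, which is derived in~\cite[Thm.~2.1]{DSZ} from the auxiliary
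annuli.
\end{Remark}

\end{document}
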